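# A sharp stability theorem for asymptotically orthonormal sequences of reproducing kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stability theorem for asymptotically orthonormal sequences and Riesz bases of reproducing kernels in an arbitrary de Branges–Rovnyak space. Its hypothesis compares each kernel only with its own perturbation. It contains the main theorem of Fricain and Rupam, removes its two auxiliary hypotheses, and reaches the endpoint p = 2. The factor (1−|b(λₙ)|)^γ, γ > 1/3, in the known pseudohyperbolic results disappears. For real frequencies, the known power loss is replaced by any loss satisfying a square Dini condition, and we show that this condition is necessary.

## 1. Introduction

Let $b$ be analytic in the upper half-plane $\mathbb C_+$ with $|b|<1$. The space $\mathcal H(b)$ has reproducing kernel
$$k_\lambda(z)=\frac{i}{2\pi}\,\frac{1-\overline{b(\lambda)}b(z)}{z-\bar\lambda},\qquad \kappa_\lambda=\frac{k_\lambda}{\|k_\lambda\|}.$$
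For inner $b=\Theta$ it is the model space $K_\Theta$.

Let $E$ be the set of real points where $b$ has a unimodular nontangential limit and a finite angular derivative, and put $\Omega=\mathbb C_+\cup E$. For $x\in E$, the kernel $k_x$ represents nontangential evaluation, $k_{x+iy}\to k_x$ in norm, and $\|k_x\|^2=|b'(x)|/2\pi$ (see [S, Ch. VI]). All frequencies $\lambda_n,\mu_n$ below lie in $\Omega$.

Let $\Sigma$ be the smallest closed set containing the zeros of $b$ and the supports of its singular measure and of $\log|b(t)|\,dt$. For $x\in E$ put
$$v(x)=\min\{\operatorname{dist}(x,\Sigma),\ |b'(x)|^{-1}\}.$$

A sequence $(x_n)$ is *asymptotically orthonormal* (an AOS) if
$$\Big\|\sum_{n\ge N}a_nx_n\Big\|^2=(1+o(1))\sum_{n\ge N}|a_n|^2\qquad(N\to\infty),$$
uniformly in $(a_n)$. A *complete AOB* is an AOS that is also a Riesz basis.

The *Bessel bound* $\mathcal B(x_n)$ is the least $B$ such that $\sum|\langle f,x_n\rangle|^2\le B\|f\|^2$ for all $f$. Equivalently, $\|\sum a_nx_n\|^2\le B\sum|a_n|^2$. The sequence is *Bessel* if this bound is finite.

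### Known results

Stability was first proved for model spaces under extra assumptions: $\sup|\Theta(\lambda_n)|<1$ in [F, CFT], and a connected level set in [Co]. For general $b$ and general frequencies, the best results I know come from Baranov's method of Bernstein inequalities. See [B] and [BFM] for Riesz bases, and Fricain–Rupam [FR] for AOS.

The main theorem of [FR] says that the AOS property passes from $(\kappa_{\lambda_n})$ to $(\kappa_{\mu_n})$ if, for some $1<p<2$,
$$\frac1{\|k_{\lambda_n}\|^2}\int_{[\lambda_n,\mu_n]}w_p(z)^{-2}\,|dz|\longrightarrow0. \tag{1}$$
Here $w_p$ is the Bernstein weight recalled in Section 5. The theorem also assumes that $\|k_{\mu_n}\|/\|k_{\lambda_n}\|\to1$ and that the arc length measures of the segments sum to a Carleson measure.

The explicit sufficient conditions deduced in [FR] are, with $\varepsilon_n\to0$,
$$\left|\frac{\lambda_n-\mu_n}{\lambda_n-\bar\mu_n}\right|\le\varepsilon_n(1-|b(\lambda_n)|)^\gamma,\qquad\gamma>\tfrac13, \tag{2}$$
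and, for inner $b$ and complete AOBs with real frequencies,
$$|\lambda_n-\mu_n|\le\varepsilon_n\,v(\lambda_n)^2\,|b'(\lambda_n)|. \tag{3}$$

More recently, Withanachchi [W] found an exact packing criterion for perturbations of one special family: the orthogonal basis attached to the zeros of the Cauchy transform of an Ahlfors regular measure.

### New results

A *gauge* is a nondecreasing function $\psi:(0,\infty)\to(0,1]$. It is a *Dini gauge* if
$$D(\psi):=\int_0^1\psi(t)^2\,\frac{dt}t<\infty.$$
For example, $\psi(t)=\log^{-\beta}(e+1/t)$ is a Dini gauge when $\beta>1/2$.

For $\lambda\ne\mu$ in $\Omega$ define
$$\delta(\lambda,\mu)=\frac{\|k_\mu-k_\lambda\|}{\|k_\lambda\|},\qquad \eta(\lambda,\mu)=\frac{|\lambda-\mu|\,\|k_\lambda\|^2}{\delta(\lambda,\mu)},$$
$$\Delta_\psi(\lambda,\mu)=\min\left\{\frac{|\lambda-\mu|}{\operatorname{Im}\lambda},\ \frac{\delta(\lambda,\mu)}{\psi(\eta(\lambda,\mu))}\right\}.$$
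The first entry of the minimum is $+\infty$ for real $\lambda$. Lemma 4 shows that $\delta(\lambda,\mu)>0$. We set $\Delta_\psi(\lambda,\lambda)=0$.

**Theorem 1 (stability).** There are absolute constants $C,\varepsilon_0>0$ with the following property. Let $\psi$ be a Dini gauge and $\Delta_n=\Delta_\psi(\lambda_n,\mu_n)$.

(a) If $\mathcal B(\kappa_{\lambda_n})\le B$ and $\sup\Delta_n\le\varepsilon\le\varepsilon_0$, then
$$\mathcal B(\kappa_{\mu_n}-\kappa_{\lambda_n})\le C(1+D(\psi))\,B\varepsilon^2.$$
In particular, Riesz sequences, frames and Riesz bases are stable when $\sup\Delta_n$ is small enough.

(b) If $\Delta_n\to0$ and $(\kappa_{\lambda_n})$ is an AOS, then so is $(\kappa_{\mu_n})$.

(c) If $\Delta_n\to0$, the $\mu_n$ are distinct, and $(\kappa_{\lambda_n})$ is a Riesz basis (respectively a complete AOB), then so is $(\kappa_{\mu_n})$.

**Theorem 2 (special cases).** Each of the following implies $\Delta_\psi(\lambda_n,\mu_n)\to0$ for some Dini gauge $\psi$.

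(i) Condition (1) holds for some $1<p\le2$. No further hypothesis is needed, and $\psi(t)=\min(t,1)^{1/3}$ works.

(ii) $\lambda_n,\mu_n\in\mathbb C_+$ and $\left|\dfrac{\lambda_n-\mu_n}{\lambda_n-\bar\mu_n}\right|\to0$.

(iii) $\lambda_n\in E$ and, for some Dini gauge $\varphi$ and some $\varepsilon_n\to0$,
$$|\lambda_n-\mu_n|\le\varepsilon_n\,v(\lambda_n)\,\varphi\big(v(\lambda_n)|b'(\lambda_n)|\big).$$
(The right side is read as $0$ if $v(\lambda_n)=0$.)

Thus the main theorem of [FR] follows from a single power gauge. Part (ii) is (2) with $\gamma=0$, and (3) is the case $\varphi(t)=\min(t,1)$ of (iii).

**Theorem 3 (sharpness).** There is a meromorphic inner function $\Theta$ and an orthonormal basis $(\kappa_{t_n})$ of $K_\Theta$, with $t_n\in\mathbb R$, that has the following property. For every gauge $\psi$ with $D(\psi)=\infty$, there are distinct real $s_n$ such that
$$\Delta_\psi(t_n,s_n)\to0,\qquad |s_n-t_n|=o\big(v(t_n)\,\psi(v(t_n)|\Theta'(t_n)|)\big),$$
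and $(\kappa_{s_n})$ is not even Bessel.

So Theorem 1 holds for a gauge **if and only if** it is a Dini gauge. The exponent $\gamma=0$ cannot be lowered either (Section 6).

The main tool is Theorem 6, a two-sided estimate that reduces any termwise small perturbation to a positive Poisson operator. It can be viewed as a version of the Hilbert space criterion of [W], for small displacements, with no regularity or orthogonality assumption.

Below, $C$ and $c$ denote positive absolute constants unless stated otherwise.

## 2. Preliminaries

**Lemma 4.** If $\delta=\delta(\lambda,\mu)\le1/3$, then
$$|\lambda-\mu|\,\|k_\lambda\|^2\le\delta\qquad\text{and}\qquad|b(\lambda)-b(\mu)|\le4\delta.$$
In particular $\eta(\lambda,\mu)\le1$.

*Proof.* Write $\lambda=x+iy$, $\mu=x'+iy'$, $L=|\lambda-\mu|$, and
$$M=\|k_\lambda\|^2,\quad M'=\|k_\mu\|^2,\quad A=\langle k_\lambda,k_\mu\rangle,\quad N=\|k_\mu-k_\lambda\|^2=M+M'-2\operatorname{Re}A.$$
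Then $|A-M|\le\delta M$ and $MM'-|A|^2\le MN$. The kernel formula gives
$$1-|b(\lambda)|^2=4\pi yM,\quad 1-|b(\mu)|^2=4\pi y'M',\quad 1-\overline{b(\lambda)}b(\mu)=-2\pi iA(\mu-\bar\lambda).$$

We compute $Q=|b(\lambda)-b(\mu)|^2$ in two ways. From $|z-w|^2=|1-\bar zw|^2-(1-|z|^2)(1-|w|^2)$ and $4\pi yM\le1$,
$$Q=4\pi^2|A|^2L^2-16\pi^2yy'(MM'-|A|^2)\ge4\pi^2|A|^2L^2-4\pi y'N.$$
From $|z-w|^2=2\operatorname{Re}(1-\bar zw)-(1-|z|^2)-(1-|w|^2)$,
$$Q=4\pi\big[(x'-x)\operatorname{Im}(A-M)+(y-y')\operatorname{Re}(A-M)\big]-4\pi y'N\le4\pi\delta LM-4\pi y'N.$$
Comparing the two bounds gives $\pi(1-\delta)^2LM\le\delta$, so $LM\le\delta$. The second bound then gives $Q\le4\pi\delta^2$. ∎

### The Clark model

Fix $|\alpha|=1$. The function $F=i(\alpha+b)/(\alpha-b)$ has a Herglotz representation
$$F(z)=\operatorname{Re}F(i)+\sigma(\{\infty\})\,z+\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\sigma(t),$$
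where $\sigma$ is a positive measure on $\mathbb R\cup\{\infty\}$, the Clark measure [Cl]. Put
$$u_z(t)=\frac1{t-\bar z}\quad(t\in\mathbb R),\qquad u_z(\infty)=1.$$
In $L^2(\sigma)$ we have
$$\langle u_w,u_z\rangle=\frac{F(z)-\overline{F(w)}}{z-\bar w}=\frac{4\pi k_w(z)}{(\alpha-b(z))\overline{(\alpha-b(w))}}.$$
Hence
$$Uk_z=\frac{\overline{\alpha-b(z)}}{2\sqrt\pi}\,u_z \tag{4}$$
defines an isometry $U:\mathcal H(b)\to L^2(\sigma)$. Taking vertical limits shows that (4) also holds for $z\in E$ with $b(z)\neq\alpha$, and that $\sigma(\{z\})=0$ for such $z$.

If $b(\lambda),b(\mu)\ne\alpha$, then for some unimodular $\xi$,
$$\xi\,U\frac{k_\mu-k_\lambda}{\|k_\lambda\|}=(1+\beta)\frac{u_\mu-u_\lambda}{\|u_\lambda\|}+\beta\frac{u_\lambda}{\|u_\lambda\|},\qquad|\beta|=\frac{|b(\mu)-b(\lambda)|}{|\alpha-b(\lambda)|}. \tag{5}$$

We use the following elementary facts about Bessel bounds.

- $\mathcal B^{1/2}$ satisfies the triangle inequality.
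- $\mathcal B$ is subadditive when the index set is split, and is the supremum of its values on finite subfamilies.
- In $L^2(\sigma)$, $|x_n|\le y_n$ implies $\mathcal B(x_n)\le\mathcal B(y_n)$.
- For nonnegative functions, it suffices to test with $f\ge0$, or with $a_n\ge0$.

## 3. Perturbation of Cauchy kernels

In this section $\lambda_n\ne\mu_n$ lie in the closed upper half-plane and $u_{\lambda_n},u_{\mu_n}\in L^2(\sigma)$. Write
$$u_n=u_{\lambda_n},\quad m_n=\|u_n\|^2,\quad L_n=|\lambda_n-\mu_n|,\quad x_n=\operatorname{Re}\lambda_n,$$
$$g_n=\frac{u_{\mu_n}-u_n}{\sqrt{m_n}},\qquad e_n(t)=|g_n(t)|=\frac{L_n}{\sqrt{m_n}\,|t-\lambda_n|\,|t-\mu_n|}.$$
Note that $e_n(\infty)=0$. We assume throughout that $\mathcal B(u_n/\sqrt{m_n})\le B$.

The first lemma uses only that the Poisson kernel is the imaginary part of the Cauchy kernel, an observation familiar from two-weight theory (cf. [LSSUW]).

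**Lemma 5.** If $L_n\le\varepsilon\operatorname{Im}\lambda_n$ for all $n$, with $\varepsilon\le1/2$, then $\|e_n\|\le2\varepsilon$ and $\mathcal B(e_n)\le4B\varepsilon^2$.

*Proof.* Since $|t-\mu_n|\ge|t-\lambda_n|/2$, we have $\sqrt{m_n}\,e_n\le-2\varepsilon\operatorname{Im}u_n$. This gives the norm bound. It also gives $\sqrt{m_n}\langle f,e_n\rangle\le2\varepsilon|\langle f,u_n\rangle|$ for $f\ge0$. ∎

Now suppose that $\|g_n\|\le d_n\le d$ with $d_n>0$. Define
$$r_n=\frac{L_n}{100\,d_n},\qquad p_n(t)=\frac{L_n}{\sqrt{m_n}\,|t-\lambda_n-ir_n|^2},\qquad p_n(\infty)=0.$$
Thus $p_n$ is a multiple of the Poisson kernel at $\lambda_n+ir_n$.

**Theorem 6.** There is an absolute constant $d_*>0$ such that, if $d\le d_*$,
$$c\,\big(\mathcal B(p_n)+Bd^2\big)\le\mathcal B(g_n)+Bd^2\le C\,\big(\mathcal B(p_n)+Bd^2\big).$$

*Proof.* We may assume that the family is finite and that $d\le10^{-3}$, so that $L_n\le r_n/10$. Then
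$$p_n\le2e_n\ \text{ everywhere},\qquad e_n\le8p_n\ \text{ where }|t-\lambda_n|>r_n. \tag{6}$$
On $\mathbb R$ we have $|u_n|=\sqrt{m_n}\,|t-\mu_n|\,e_n/L_n$ and $|u_{\mu_n}|=\sqrt{m_n}\,|t-\lambda_n|\,e_n/L_n$. So for $T=\{t\in\mathbb R:|t-\lambda_n|\le R\}$,
$$\|1_Tu_n\|\le\Big(\frac R{100r_n}+d\Big)\sqrt{m_n},\qquad\|1_Tu_{\mu_n}\|\le\frac R{100r_n}\sqrt{m_n}. \tag{7}$$

For $0<s\le1$ let $e_n^s=e_n1_{\{|t-\lambda_n|\le sr_n\}}$. Call a pair $(n,k)$ *close* if $|\langle u_n,u_k\rangle|\ge\frac12\sqrt{m_nm_k}$, and *distant* otherwise. Each index is close to at most $4B$ indices, itself included.

**Step 1.** We show that if $(n,k)$ is distant and $m_n\le m_k$, then
$$\langle e_n,e_k^s\rangle\le Cs\,\langle e_n,p_k\rangle. \tag{8}$$

Let $\zeta$ be whichever of $\lambda_n,\mu_n$ is nearer to $\lambda_k$. Put $R=|\zeta-\lambda_k|$ and $T=\{t\in\mathbb R:|t-\lambda_k|\le10R\}$. Outside $T$, including at $\infty$, we have $|u_\zeta/u_k-1|\le1/9$.

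If $\|1_Tu_k\|\le\frac14\sqrt{m_k}$, then
$$\operatorname{Re}\langle u_\zeta,u_k\rangle\ge\tfrac89\cdot\tfrac{15}{16}\,m_k-\tfrac14(1+d)\sqrt{m_nm_k}\ge0.57\sqrt{m_nm_k}.$$
Since $\|u_\zeta-u_n\|\le d\sqrt{m_n}$, the pair would be close. Therefore $\|1_Tu_k\|>\frac14\sqrt{m_k}$. Applying (7) with radii $10R$ and $r_k$ gives
$$R\ge2r_k,\qquad\int_G|u_k|^2d\sigma\ge\frac{m_k}{20},\quad\text{where }G=\{t\in T:|t-\lambda_k|>r_k\}.$$

Put
$$e^*=\frac{L_n}{\sqrt{m_n}\,|\lambda_k-\lambda_n|\,|\lambda_k-\mu_n|}.$$
On $G$ we have $e_n\ge e^*/121$ and $p_k\ge L_k|u_k|^2/(4\sqrt{m_k})$. Thus
$$\langle e_n,p_k\rangle\ge c\,e^*L_k\sqrt{m_k}.$$
Where $|t-\lambda_k|\le r_k$, we have $e_n\le4e^*$. By Cauchy–Schwarz and the second inequality in (7), $\int e_k^s\,d\sigma\le sL_k\sqrt{m_k}/100$. This proves (8).

**Step 2: the upper bound.** Let $a_n\ge0$ with $\sum a_n^2=1$, and put $\Phi=\sum a_ne_n$ and $P=\sum a_np_n$.

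Close pairs contribute at most $4Bd^2$ to $\|\Phi\|^2$. For a distant pair with $m_n\le m_k$, (6) and (8) with $s=1$ give $\langle e_n,e_k\rangle\le C\langle e_n,p_k\rangle$. Hence
$$\|\Phi\|^2\le4Bd^2+C\langle\Phi,P\rangle.$$
By Cauchy–Schwarz, $\mathcal B(g_n)\le\mathcal B(e_n)\le C(Bd^2+\mathcal B(p_n))$.

The same expansion, using $\langle e_n^s,e_k^s\rangle\le\langle e_n,e_k^s\rangle$ and $P\le2\Phi$, gives
$$\mathcal B(e_n^s)\le4Bd^2+C_1s\,\mathcal B(e_n) \tag{9}$$
with an absolute constant $C_1\ge1$.

**Step 3: the lower bound.** Fix
$$s=\frac1{36C_1},\qquad a=\min\Big(\frac s{20},10^{-4}\Big),\qquad d_*=\frac a{200}.$$
Call $n$ *high* if $\operatorname{Im}\lambda_n\ge ar_n$, and *low* otherwise. High indices satisfy $L_n\le(100d/a)\operatorname{Im}\lambda_n$, so Lemma 5 and (6) give
$$\mathcal B(p_n:n\text{ high})\le CBd^2. \tag{10}$$

We may therefore assume that all indices are low. Then $\lambda_n$ and $\mu_n$ lie within $sr_n/10$ of $x_n$. So for $|t-\lambda_n|>sr_n$, the product $(t-\bar\lambda_n)(t-\bar\mu_n)$ has argument of modulus at most $2\arcsin(1/9)<\pi/3$. With $\xi_n=L_n/(\bar\mu_n-\bar\lambda_n)$, it follows that
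$$e_n\le2\operatorname{Re}(\xi_ng_n)+3e_n^s\quad\text{everywhere}.$$
Testing with $f\ge0$ and using (9), we get
$$\mathcal B(e_n)\le8\mathcal B(g_n)+18\mathcal B(e_n^s)\le8\mathcal B(g_n)+72Bd^2+\tfrac12\mathcal B(e_n).$$
Since $p_n\le2e_n$, the lower bound follows. ∎

The next proposition controls the Poisson operator on each dyadic level of $r_nm_n$.

**Proposition 7.** Suppose $d\le d_*$ and there is $A>0$ with $A\le r_nm_n\le2A$ for all $n$. Then $\mathcal B(g_n)\le CBd^2$.

*Proof.* By Theorem 6 and (10), it suffices to bound $\mathcal B(p_n)$ for a finite family of low indices. Replacing $\sigma$ by $\sigma/A$ changes neither $d_n,r_n$ nor the Bessel bounds involved. So assume $1\le r_nm_n\le2$.

**Step 1: a local estimate.** If $x\in\mathbb R$, $r>0$ and $|x-\lambda_n|\le r\le r_n$, then
$$\|u_{x+ir}-u_n\|\le0.1\sqrt{m_n}. \tag{11}$$
Indeed, for $w=x+ir$ we have $|w-\lambda_n|\le2r$ and $|t-\mu_n|\le(3+L_n/r)|t-w|$. Hence $|u_w-u_n|\le(6r/L_n+2)\sqrt{m_n}\,e_n$, and (11) follows from $\|e_n\|\le d_n$.

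**Step 2: sets with bounded overlap.** Let $I_n=[x_n-ar_n,\,x_n+ar_n]$, and let $\sigma_n$ be the restriction of $\sigma$ to the concentric double $2I_n$. Its mass is at most $(3ar_n)^2m_n\le18a^2r_n$. Let $\mathcal M$ be the centered Hardy–Littlewood maximal operator and put
$$S_n=\{x\in I_n:\mathcal M\sigma_n(x)\le54a\}.$$
The weak type inequality, with constant $3$, gives $|S_n|\ge ar_n$.

Let $x\in S_n$ and $y>0$. Outside $2I_n$ we have $|u_{x+iy}|\le3|u_n|$. Bounding the Poisson integral of $\sigma_n$ by its maximal function gives
$$y\|u_{x+iy}\|^2\le\pi\mathcal M\sigma_n(x)+9ym_n\le0.02+18\,y/r_n.$$
If also $x\in S_k$, then (11) gives $r_k\|u_{x+ir_k}\|^2\ge0.81$. Taking $y=r_k$, we obtain $r_n\le30r_k$.

Now fix $x\in\bigcup S_n$, and let $r$ be the least $r_n$ with $x\in S_n$. Every $n$ with $x\in S_n$ satisfies
$$|x-\lambda_n|\le2ar_n\le60ar\le r\le r_n.$$
By (11), the inner product of $u_n/\sqrt{m_n}$ with the unit vector $u_{x+ir}/\|u_{x+ir}\|$ has squared modulus at least $0.99$. Therefore
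$$\sum_n1_{S_n}\le2B. \tag{12}$$

**Step 3: the embedding.** We finish with the standard maximal function argument for sparse families. Let $\tau=\sigma|_{\mathbb R}+dt$. For $0\le f\in L^2(\sigma)$ put
$$f^*(x)=\sup_{r>0}\frac1{\tau([x-r,x+r])}\int_{[x-r,x+r]}f\,d\sigma.$$
This is the centered $\tau$-maximal function of $f\,d\sigma/d\tau$. The centered maximal operator of any Radon measure on $\mathbb R$ is bounded on its $L^2$ space with an absolute constant. Thus $\|f^*\|_{L^2(\tau)}\le C\|f\|_{L^2(\sigma)}$.

Let $x\in S_n$. Then $p_n(t)\le Cd\,r_n^{3/2}\,|t-x-ir_n|^{-2}$, and this majorant is symmetric and decreasing about $x$. Integrating over its level sets and using (11), we get
$$\langle f,p_n\rangle\le Cd\,r_n^{3/2}f^*(x)\Big(\|u_{x+ir_n}\|^2+\frac\pi{r_n}\Big)\le Cd\,r_n^{1/2}f^*(x).$$
Square, average over $x\in S_n$, and sum using (12):
$$\sum_n\langle f,p_n\rangle^2\le Cd^2\sum_n\int_{S_n}(f^*)^2dx\le CBd^2\|f\|^2.\qquad∎$$

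## 4. Proof of Theorem 1

**(a)** Discard the indices with $\lambda_n=\mu_n$. For each $n$, one of $\alpha=\pm1$ satisfies $|\alpha-b(\lambda_n)|\ge1$. After splitting the family in two, we may use the same $\alpha$ for all $n$. We use the corresponding Clark model and the notation of Section 3. By (4),
$$\mathcal B(u_n/\sqrt{m_n})\le B,\qquad\pi\|k_{\lambda_n}\|^2\le m_n\le4\pi\|k_{\lambda_n}\|^2.$$
Write $\delta_n,\eta_n$ for the values of $\delta,\eta$ at $(\lambda_n,\mu_n)$, and $\beta_n$ for the number in (5). Split the indices again, according to which entry realizes the minimum defining $\Delta_n$.

*First class: $L_n\le\varepsilon\operatorname{Im}\lambda_n$.* The Schwarz–Pick inequality gives $|\beta_n|\le2\varepsilon$. Lemma 5 gives $\|g_n\|\le2\varepsilon$ and $\mathcal B(g_n)\le4B\varepsilon^2$.

*Second class: $\delta_n\le\varepsilon\psi(\eta_n)$.* By Lemma 4, $\eta_n\le1$, $b(\mu_n)\neq\alpha$, and $|\beta_n|\le4\delta_n$. For small $\varepsilon_0$, (5) gives
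$$\|g_n\|\le d_n:=6\delta_n\le d_*.$$
With this choice of $d_n$,
$$\frac\pi{600}\,\eta_n\le r_nm_n\le\frac{4\pi}{600}\,\eta_n.$$
For each $j\ge0$, the indices with $2^{-j-1}<\eta_n\le2^{-j}$ therefore split into three families to which Proposition 7 applies, with $d=6\varepsilon\psi(2^{-j})$. Summing over $j$ gives
$$\mathcal B(g_n)\le CB\varepsilon^2\sum_{j\ge0}\psi(2^{-j})^2\le C(1+D(\psi))B\varepsilon^2.$$

In both classes, (5) shows that $h_n=(k_{\mu_n}-k_{\lambda_n})/\|k_{\lambda_n}\|$ satisfies $\|h_n\|\le C\varepsilon$ and $\mathcal B(h_n)\le C(1+D(\psi))B\varepsilon^2$. Finally,
$$\kappa_{\mu_n}-\kappa_{\lambda_n}=c_nh_n+(c_n-1)\kappa_{\lambda_n},\qquad c_n=\frac{\|k_{\lambda_n}\|}{\|k_{\mu_n}\|}=1+O(\varepsilon).$$
This proves (a).

**(b)** Let $X,Y:\ell^2\to\mathcal H(b)$ send the $n$th coordinate vector to $\kappa_{\lambda_n}$ and $\kappa_{\mu_n}$ respectively. Let $P_N$ be the projection onto the coordinates $n\ge N$. An AOS is Bessel, so (a) applied to tails gives $\|(Y-X)P_N\|\to0$. This proves (b).

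**(c)** The same argument shows that $Y-X$ is compact, so $Y$ is Fredholm of index zero. Suppose that $Y$ is not invertible. Then its kernel is nonzero and finite-dimensional, and its range is not dense. We use a dual form of the division argument of [HNP], which also covers boundary frequencies.

Choose a nonzero $f\in\mathcal H(b)$ vanishing at all $\mu_n$, and $w\in\mathbb C_+$ with $f(w)\ne0$. Then $\inf|\mu_n-w|>0$. Choose $\alpha$ different from every $b(\mu_n)$, and put $y_n=u_{\mu_n}/\|u_{\mu_n}\|$. By (4), $u_w$ is not in the closed span of the $y_n$, and
$$Z=\Big\{(a_n)\in\ell^2:\sum a_ny_n=0\Big\}$$
is nonzero and finite-dimensional.

Multiplication by the bounded function $1/(t-\bar w)$, taken to be $0$ at $\infty$, sends $u_\mu$ to $(u_\mu-u_w)/(\bar\mu-\bar w)$. So for $(a_n)\in Z$ there are scalars $\gamma_N$ with
$$\sum_{n\le N}\frac{a_n}{\bar\mu_n-\bar w}\,y_n-\gamma_Nu_w\longrightarrow0.$$
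Since $u_w$ lies outside the closed span of the $y_n$, we have $\gamma_N\to0$.

Thus $Z$ is invariant under the bounded diagonal operator with entries $(\bar\mu_n-\bar w)^{-1}$, and so contains an eigenvector of it. The entries are distinct, so this eigenvector is a multiple of a coordinate vector. Then some $y_n=0$, a contradiction.

Hence $(\kappa_{\mu_n})$ is a Riesz basis. Together with (b), this proves (c). ∎

## 5. Proof of Theorem 2

**(i)** Let $q=p/(p-1)$, $\rho=1-|b|^2$ on $\mathbb R$, and
$$\mathfrak K_z(t)=\overline{b(z)}\,\frac{2-\overline{b(z)}b(t)}{(t-\bar z)^2},\qquad w_p(z)=\max\big\{\|k_z^2\|_q,\ \|\rho^{1/q}\mathfrak K_z\|_q\big\}^{-p/(p+1)}.$$
The norms are taken with respect to Lebesgue measure. As in [BFM, FR], $w_p=0$ at real points outside the Ahern–Clark set $E_4(b)\subset E$, on which derivatives of functions in $\mathcal H(b)$ have nontangential limits.

We use two facts from [BFM]. Its Lemma 2.1 states that $|b'(x+iy)|\le|b'(x)|$. The representation formula in its Proposition 3.1 gives
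$$|f'(z)|\le C\|f\|\big(\|k_z^2\|_2+\|\rho^{1/2}\mathfrak K_z\|_2\big),\qquad f\in\mathcal H(b),\ z\in\mathbb C_+\cup E_4(b).$$

Both $|k_z(t)|^2$ and $|\mathfrak K_z(t)|$ are at most $3|t-z|^{-2}$. Use this bound where $|t-\operatorname{Re}z|>w_p(z)$. On the remaining interval use Hölder's inequality and $\rho^{1/2}\le\rho^{1/q}$. The result is
$$|f'(z)|\le C\,w_p(z)^{-3/2}\|f\|. \tag{13}$$

Suppose $\int_{[\lambda,\mu]}w_p^{-2}\,|dz|\le\varepsilon\|k_\lambda\|^2$. Then almost every point of the segment lies in $\Omega$. For $z\in[\lambda,\mu]\cap\Omega$ and $f$ in the linear span of the kernels $k_\zeta$, $\zeta\in\mathbb C_+$, we have
$$f(z)-f(\lambda)=\int_\lambda^zf'.$$
This is clear for a nonreal segment. For a real segment, (13) applied to one kernel $k_\zeta$ with $b(\zeta)\ne0$ shows that $b'$ is integrable on it. The formula then follows by shifting the segment upward and using $|b'(x+iy)|\le|b'(x)|$ for dominated convergence.

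Put $\theta(z)=|z-\lambda|\,\|k_\lambda\|^2$. By density, (13) and Hölder's inequality,
$$\delta(\lambda,z)\le C\|k_\lambda\|^{-1}|z-\lambda|^{1/4}\big(\varepsilon\|k_\lambda\|^2\big)^{3/4}=C\varepsilon^{3/4}\theta(z)^{1/4}. \tag{14}$$

Let $\varepsilon$ be small. If $\theta(\mu)>1$, some $z\in[\lambda,\mu]\cap\Omega$ has $1<\theta(z)\le2$. Then (14) gives $\delta(\lambda,z)\le1/3$, contradicting Lemma 4. So $\theta(\mu)\le1$, and hence $\delta=\delta(\lambda,\mu)\le1/3$ and $\eta=\eta(\lambda,\mu)\le1$.

Since $\theta(\mu)=\delta\eta$, (14) becomes $\delta\le C\varepsilon\eta^{1/3}$. This proves (i).

**(ii)** If the pseudohyperbolic distance is $r$, then $|\lambda-\mu|/\operatorname{Im}\lambda\le2r/(1-r)$.

**(iii)** This follows from the next lemma, with the Dini gauge $\psi(t)=\varphi(200t)$. ∎

**Lemma 8.** Let $x\in E$ and $v=v(x)>0$. If $\operatorname{Im}\mu\ge0$ and $0<L=|\mu-x|\le v/16$, then $\mu\in\Omega$ and
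$$\delta(x,\mu)\le\frac{24L}v,\qquad\eta(x,\mu)\ge\frac{v|b'(x)|}{200}.$$

*Proof.* The function $b$ extends analytically and without zeros to $|z-x|<v$, and is unimodular on the real diameter. Its canonical factorization gives
$$\frac{b'(z)}{i\,b(z)}=a_0+\sum_j\frac{2\operatorname{Im}z_j}{(z-z_j)(z-\bar z_j)}+\int\frac{d\nu(t)}{(z-t)^2},$$
where $a_0\ge0$, the $z_j$ are the zeros, and $\nu\ge0$ is supported in $\Sigma$. Hence $|b'/b|\le4|b'(x)|\le4/v$ for $|z-x|\le v/2$. It follows that
$$|b(z)-b(x)|\le8|z-x|/v\le1\qquad\text{for }|z-x|\le v/8.$$

Take $\alpha=-b(x)$. Then $F$ is analytic and real on $(x-v/8,\,x+v/8)$, so $\sigma$ vanishes there. Thus $\|u_\mu-u_x\|\le(16L/v)\|u_x\|$. In (5) we have $|\beta|\le4L/v\le1/4$, so $\delta\le24L/v$. Therefore $\eta\ge v|b'(x)|/(48\pi)$. ∎

## 6. Proof of Theorem 3

We move the zeros of the Cauchy transform of a Cantor measure within their gaps. This mechanism goes back to the example of Lacey, Sawyer and Uriarte-Tuero [LSU], and is analysed in detail in [W]. Here we use finite Cantor blocks of small mass, so that many dyadic levels of $\eta$ contribute equally.

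### The function

For $K\ge1$, let $\sigma_K$ place mass $4^{-K}$ at each of the $2^K$ points
$$4^K+\sum_{l=1}^K\pm4^{-l}.$$
Let $\sigma$ be the sum of all the $\sigma_K$ and of unit masses at the points $-4^K$, $K\ge1$. Put
$$F(z)=\int\frac{d\sigma(t)}{t-z},\qquad\Theta=\frac{F-i}{F+i}.$$
Then $\Theta$ is a meromorphic inner function, and $\sigma$ is its Clark measure for $\alpha=1$.

The Herglotz function for $\alpha=-1$ is $-1/F$. Its measure has no mass at infinity, because $y\operatorname{Im}F(iy)\to\sigma(\mathbb R)=\infty$. By Clark's theorem [Cl], the normalized kernels at the zeros $t_n$ of $F$ form an orthonormal basis of $K_\Theta$.

### The gaps

A *cluster of generation $j$* in block $K$ consists of the atoms with prescribed first $j$ signs. It has mass $2^{-K-j}$ and diameter less than $4^{-j}$. Distinct clusters of generation $j$ are more than $4^{-j}$ apart. Consequently
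$$\sigma_K(I)\le2\cdot2^{-K}|I|^{1/2}\quad\text{for intervals with }|I|\ge4^{-K}, \tag{15}$$
$$\sigma_K([x-r,x+r])\ge\tfrac12\,2^{-K}r^{1/2}\quad\text{for atoms }x\text{ of }\sigma_K\text{ and }0<r\le1. \tag{16}$$

For $1\le j\le K$, each of the $2^{j-1}$ clusters of generation $j-1$ has a central gap $G$. For such a gap write
$$h=4^{-j},\qquad\omega=2^{j-K}\le1.$$
Then $h\le|G|\le2h$, and each of the two adjacent clusters of generation $j$ has mass $\omega h$.

For $x\in G$,
$$\int_{|t-x|\ge h/2}\frac{d\sigma(t)}{|t-x|}\le C\omega. \tag{17}$$
For $\sigma_K$ this follows from (15) by summing over dyadic annuli. The rest of $\sigma$ contributes at most $CK4^{-K}\le C\omega$.

The function $F$ increases from $-\infty$ to $+\infty$ on $G$, so it has one zero $t_G$ there. Let $r$ be the distance from $t_G$ to the nearer endpoint of $G$. The integrals of $|t-t_G|^{-1}\,d\sigma$ over the two sides of $t_G$ are equal. The integral over the farther side is at most $C\omega$ by (17). The integral over the nearer side is at least $\frac14\omega\sqrt{h/r}$ by (16). Thus $r\ge c_0h$ for an absolute $c_0>0$.

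By (15), (17) and the mass of an adjacent cluster, we obtain for $|z-t_G|\le c_0h/2$
$$c\,\frac\omega h\le\int\frac{d\sigma_K(t)}{|t-z|^2}\le\int\frac{d\sigma(t)}{|t-z|^2}\le C\,\frac\omega h. \tag{18}$$
In particular, $|\Theta'(t_G)|=2F'(t_G)\asymp\omega/h$, and $|F(z)|\le C\omega|z-t_G|/h$ on this disc.

Here $\Sigma=\{F=i\}$. So there are absolute constants $0<c_1\le c_0/2$ and $c_2>0$ with
$$v(t_G)\ge c_1h,\qquad v(t_G)|\Theta'(t_G)|\ge200\,c_2\,\omega. \tag{19}$$

### The perturbation

Since $D(\psi)=\infty$,
$$A_K:=\sum_{j=1}^K\psi(c_22^{j-K})^2\longrightarrow\infty.$$
Put $\varepsilon_K=\min(1/16,A_K^{-1/4})$ and
$$s_G=t_G+\varepsilon_K\,c_1h\,\psi(c_2\omega).$$
Leave all other zeros of $F$ fixed. The new points are distinct because $s_G\in G$. By (19) and Lemma 8,
$$|s_G-t_G|\le\varepsilon_K\,v(t_G)\,\psi\big(v(t_G)|\Theta'(t_G)|\big),\qquad\Delta_\psi(t_G,s_G)\le24\varepsilon_K.$$
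Each block has finitely many gaps and $\varepsilon_K\to0$, so both smallness assertions of the theorem hold.

Suppose that $(\kappa_{s_n})$ is Bessel. By (18), $\|u_{s_G}\|\asymp\|u_{t_G}\|$. So the functions $g_G=(u_{s_G}-u_{t_G})/\|u_{t_G}\|$ form a Bessel sequence in $L^2(\sigma)$.

Let $f_K$ be the indicator of block $K$, so that $\|f_K\|^2=2^{-K}$. Since $(t-s_G)(t-t_G)\ge\frac12(t-t_G)^2$ on the support of $\sigma$, (18) gives
$$|\langle f_K,g_G\rangle|^2\ge c\,(s_G-t_G)^2\,\frac\omega h\ge c\,\varepsilon_K^2\,\psi(c_2\omega)^2\,2^{-K-j}.$$
Sum over the $2^{j-1}$ gaps for each $j$, and then over $1\le j\le K$:
$$\sum_G|\langle f_K,g_G\rangle|^2\ge c\,\varepsilon_K^2A_K\,\|f_K\|^2.$$
Since $\varepsilon_K^2A_K\to\infty$, this is a contradiction. ∎

**Remark 1 (the exponent $0$ is optimal).** Fix $\gamma>0$, and take the points $s_G$ constructed above for $\psi\equiv1$. Let
$$\lambda_G=t_G+i\varepsilon_Kc_1h\,\omega^\gamma,\qquad\mu_G=s_G.$$
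For the other zeros take $\lambda_n=\mu_n=t_n+iy_n$ with $y_n>0$ sufficiently small. By (19) and Theorems 1 and 2(iii), $(\kappa_{\lambda_n})$ is a complete AOB.

By (18), $1-|\Theta(\lambda_G)|\le C\varepsilon_K\omega$. Also $|\mu_G-\lambda_G|\le2\omega^{-\gamma}\operatorname{Im}\lambda_G$. Hence
$$|\mu_n-\lambda_n|=o\big((1-|\Theta(\lambda_n)|)^{-\gamma}\operatorname{Im}\lambda_n\big),$$
yet $(\kappa_{\mu_n})$ is not Bessel.

**Remark 2 (Theorem 1 goes strictly beyond condition (1)).** In each block with $K$ large, move only the zero in the gap with $j=1$, by the distance $K^{-2}$. By (19), Theorem 2(iii) applies with $\varphi(t)=1/\log(e+1/t)$, so the new system is a complete AOB.

For this move, (18) and the mass of an adjacent cluster give $\|g_G\|\asymp K^{-2}$, while $|\beta|\le C2^{-K}K^{-2}$ in (5). Hence $\delta\asymp K^{-2}$ and $\eta\asymp2^{-K}$. By Theorem 2(i), condition (1) fails for every $1<p\le2$.
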